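# The price of monotone summation: a near-optimal separation of SUM and OR circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that there are $N\times N$ Boolean matrices with OR circuits of size $O(N)$ whose SUM circuits need size $\Omega(N^2/\log^2N)$. This proves the SUM/OR case of a conjecture of Find, Göös, Järvisalo, Kaski, Koivisto and Korhonen, and is optimal up to one logarithm. We also give explicit matrices with gap $N^{1-o(1)}$, determine the largest gap in depth two up to a constant factor, and obtain a near-optimal gap between a matrix and its complement. For summation over intersecting sets from sparse families, either idempotence or subtraction gives nearly linear circuits, while without them nearly quadratic size is necessary. In contrast, for disjoint summation over all $p$-sets and $q$-sets we match inclusion–exclusion up to a factor $O(\min(p,q)^2)$ without subtraction. This answers a question of Kaski, Koivisto and Korhonen.

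## 1. Introduction

Kaski, Koivisto and Korhonen [KKK] asked when an "algebraic catalyst", such as additive inverses, is necessary for computing many sums quickly. We study two catalysts: subtraction, and idempotence ($x+x=x$, as for minimum or Boolean OR).

A *circuit* is a directed acyclic graph with designated sources (inputs) and sinks (outputs). Its *size* is its number of wires. For a Boolean matrix $A$, consider the least size of a circuit of each of the following kinds.

* $\mathrm{SUM}(A)$: there are exactly $A_{ij}$ paths from input $j$ to output $i$. Such a circuit computes $Ax$ over every commutative semigroup. This is the model of [KKK].
* $\mathrm{OR}(A)$: there is a path from $j$ to $i$ if and only if $A_{ij}=1$. Such a circuit works whenever addition is also idempotent.
* $\mathrm{SUB}(A)$: wires have weights $\pm1$, and the products of weights along the paths from $j$ to $i$ sum to $A_{ij}$.
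* $\mathrm{MON}(A)$: the same, with arbitrary positive real weights.

Each of the last three measures is at most $\mathrm{SUM}(A)$. A subscript 2 restricts the depth to two. We write $\bar A$ for the complement of $A$, and $\binom n{\le p}=\sum_{i\le p}\binom ni$.

### Previous results

Lupanov showed that $\mathrm{SUM}_2(A)=O(N^2/\log N)$ for every $N\times N$ matrix. Consequently no gap between these measures exceeds $O(N/\log N)$; see [F+, JS].

Find et al. [F+] found matrices with $\mathrm{SUM}/\mathrm{OR}=\Omega(\sqrt N/\log^2N)$. They conjectured that the largest gap is $N^{1-o(1)}$, and gave evidence based on the strong exponential time hypothesis. I know of no earlier gap exceeding $\sqrt N$, in unbounded depth or in depth two.

Jukna and Sergeev [JS, Problem 7.20] asked how far apart $\mathrm{SUM}(A)$ and $\mathrm{SUM}(\bar A)$ can be. The best gap I know of is $N^{1/4-o(1)}$ [JS′].

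Let $D_{n,p,q}$ be the disjointness matrix whose inputs are all $p$-subsets of $[n]$ and whose outputs are all $q$-subsets. The main result of [KKK] is $\mathrm{SUM}(D_{n,p,q})=O((n^p+n^q)\log n)$. Inclusion–exclusion, which uses subtraction, gives $O(p\binom n{\le p}+q\binom n{\le q})$. The authors asked whether this exponential gap can be made polynomial in $p$ and $q$.

### New results

**Theorem 1.**

(a) For all large $N$ there is an $N\times N$ Boolean matrix $A$ with
$$\mathrm{OR}(A)\le 90N,\qquad \mathrm{SUM}(A)\ge \mathrm{MON}(A)=\Omega(N^2/\log^2N).$$

(b) For infinitely many $N$ there is an explicit $N\times N$ Boolean matrix $A$, with entries computable in time $\operatorname{polylog}N$, such that
$$\mathrm{OR}(A)=O(N\log^{10}N),\qquad \mathrm{SUM}(A)\ge N^2/2^{O(\sqrt{\log N\log\log N})}.$$

**Theorem 2.** Let $p=\lceil C\log N\rceil$ for a sufficiently large constant $C$. Let $X_1,\dots,X_N,Y_1,\dots,Y_N$ be independent uniform $p$-subsets of $[p^2]$, and let $A_{ij}=1$ if and only if $X_i\cap Y_j\neq\emptyset$. With probability $1-o(1)$:

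* $\mathrm{OR}_2(A)=O(N\log N)$;
* $\mathrm{SUB}_2(A)$ and $\mathrm{SUB}_2(\bar A)$ are at most $N^{1+o(1)}$;
* $\mathrm{MON}(A)$ and $\mathrm{MON}(\bar A)$ are $\Omega(N^2/\log^2N)$, and $\mathrm{MON}_2(A)=\Omega(N^2/\log N)$.

**Theorem 3.** The maximum of $\mathrm{SUM}_2(A)/\mathrm{OR}_2(A)$ over nonzero $N\times N$ Boolean matrices is $\Theta(N/\log^2N)$.

**Theorem 4.** For all large $N$ there is an $N\times N$ Boolean matrix $A$ with $\mathrm{SUM}(A)=O(N)$ and $\mathrm{SUM}(\bar A)\ge\mathrm{MON}(\bar A)=\Omega(N^2/\log^2N)$.

**Theorem 5.** For $p,q\ge1$ and $p+q\le n$, with an absolute implied constant,
$$\mathrm{SUM}(D_{n,p,q})=O\!\left(\min(p,q)^2\left(p\binom n{\le p}+q\binom n{\le q}\right)\right).$$

The last bound is $O(n^p+n^q)$ uniformly in $p$ and $q$, so it also removes the logarithm from [KKK].

The classical lower bound of Mehlhorn and Pippenger (see [JS]) requires that $A$ have no large all-one rectangle. It applies equally to OR circuits, so it cannot by itself separate the models. Our matrices have many large all-one rectangles. We show instead that they cannot be approximately *partitioned* into large rectangles.

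Apart from standard inequalities, we use only two outside results: the expanders of [KT] for Theorem 1(b), and a query separation of [G] for Theorem 4.

## 2. A general lower bound

Let $F:\mathcal X\times\mathcal Y\to\{0,1\}$, where $\mathcal X,\mathcal Y$ are finite and carry the uniform distribution. A *rectangle* is a product set. An *$N$-sample* of $F$ is the matrix $A_{ij}=F(x_i,y_j)$, where $x_1,\dots,x_N,y_1,\dots,y_N$ are independent and uniform.

An *$(N,\delta)$-witness* for $F$ is a function $W:\mathcal X\times\mathcal Y\to[-1,1]$ with
$$\mathbb E[FW]\ge\delta,\qquad \mathbb E[W\mathbf 1_R]\le N^{-7}\quad\text{for every rectangle }R.$$
The second condition is one-sided. Such functions are familiar from communication complexity and from lower bounds on nonnegative rank [Kl, Ro].

**Theorem 6.** If $F$ has an $(N,\delta)$-witness with $\delta\ge N^{-1/10}$, then with probability $1-o(1)$ an $N$-sample $A$ of $F$ satisfies
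$$\mathrm{MON}(A)=\Omega(\delta^7N^2/\log^2N),\qquad \mathrm{MON}_2(A)=\Omega(\delta^4N^2/\log N).$$

Call a nonnegative vector $a$ *$K$-flat* if $a\ne0$ and $\|a\|_1\ge K\|a\|_\infty$. The *mass* of a nonnegative matrix is the sum of its entries.

**Lemma 7.** Let $K>1$, and suppose a MON circuit of size $s$ computes the $N\times N$ Boolean matrix $A$. Then
$$A=\sum_\ell a_\ell b_\ell^{\mathsf T}+E,$$
where all $a_\ell,b_\ell$ are $K$-flat and $E\ge0$ has mass at most $K^2s+KN$. In depth two, the mass bound can be replaced by $Ks$. For a SUM circuit, all $a_\ell,b_\ell$ are Boolean.

*Proof.* Visit the nodes in topological order. At a node $v$, let $b_v$ be the coefficient vector of the linear form currently computed at $v$. Let $a_v$ list the total weights of the paths from $v$ to each output.

If $b_v$ is flat, delete all wires into $v$, so that $v$ now computes zero. This never happens at an input. The deletion subtracts exactly $a_vb_v^{\mathsf T}$ from the matrix computed. If $a_v$ is also flat, make this product a term of the sum. Otherwise add it to $E$.

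In the latter case write $b_v=\sum_{u\to v}w_{uv}b_u$, using the current forms at the predecessors. These nodes have been visited, so no $b_u$ is flat. Also $w_{uv}a_vb_u^{\mathsf T}\le A$ entrywise. Hence each wire into $v$ contributes mass
$$w_{uv}\|a_v\|_1\|b_u\|_1\le K^2w_{uv}\|a_v\|_\infty\|b_u\|_\infty\le K^2.$$
At the end no output is flat. The remaining matrix therefore has mass at most $KN$, and we add it to $E$.

In depth two, decompose directly. A wire from an input to an output contributes mass at most 1. A middle node contributes a product $ab^{\mathsf T}\le A$. If $a$ is not flat, its mass is at most $K\|a\|_\infty\|b\|_1\le K|\operatorname{supp}b|$, which is at most $K$ times the in-degree of the node. The case where $b$ is not flat is symmetric.

Finally, nonzero nonnegative integer vectors with $ab^{\mathsf T}\le A$ are Boolean. ∎

The next lemma shows that a bound on rectangles in the ambient space controls even rectangles of logarithmic side length in the sample. The proof uses multiplicative weights.

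**Lemma 8.** Let $W:\mathcal X\times\mathcal Y\to[-1,1]$ satisfy $\mathbb E[W\mathbf 1_R]\le N^{-7}$ for every rectangle $R$. For $0<\varepsilon\le1$, put $L=\lceil768\varepsilon^{-2}\ln N\rceil$ and $K=8L/\varepsilon$. With probability $1-o(1)$ over the sample, all $K$-flat $a,b\in\mathbb R^N$ satisfy
$$\sum_{i,j}a_ib_jW(x_i,y_j)\le\varepsilon\|a\|_1\|b\|_1.$$

*Proof.* We may assume $L\le N$, since otherwise there are no flat vectors. Put $\theta=\varepsilon/16$. For each sequence $\tau$ of at most $L$ column indices, define a nonnegative function $g_\tau$ on $\mathcal X$ by
$$g_\emptyset=1,\qquad g_{\tau j}=g_\tau+\theta\, g_\tau^\circ\, W(\cdot,y_j),\qquad\text{where } g_\tau^\circ=g_\tau\mathbf 1[g_\tau<N^3].$$
Thus $g_\tau(x)$ is a product that is frozen once it reaches $N^3$.

Call $y$ *bad for $\tau$* if $\mathbb E_x[g_\tau^\circ(x)W(x,y)]>1/N$. Let $B$ be the set of such $y$. Since $g_\tau^\circ/N^3$ is a convex combination of indicator functions,
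$$\Pr[B]/N\le\mathbb E[g_\tau^\circ(x)W(x,y)\mathbf 1_B(y)]\le N^{-4}.$$
So $\Pr[B]\le N^{-3}$.

Call $\tau$ *good* if, for each of its entries $j$, the point $y_j$ is not bad for the preceding prefix. A good $\tau$ has $\mathbb Eg_\tau\le1+L/N\le2$, and hence $\Pr_x[g_\tau(x)\ge N^3]\le2N^{-3}$.

The function $g_\tau$ depends only on the columns named in $\tau$, and there are at most $2N^L$ sequences. By a union bound, except with probability
$$2N^L\left(N^LN^{-3L}+N^L(2N^{-3})^L\right)=o(1),$$
both of the following hold.

1. For every $\tau$, at most $2L$ indices $j$ have $y_j$ bad for $\tau$. This includes the at most $L$ indices occurring in $\tau$.
2. For every good $\tau$, at most $L$ indices $i$ have $g_\tau(x_i)\ge N^3$.

Fix such a sample. Normalize $a,b$ to be probability vectors, so that their entries are at most $1/K$. Let
$$I=\Big\{i:\sum_jb_jW(x_i,y_j)>\varepsilon/2\Big\}.$$
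Draw $j_1,\dots,j_L$ independently from $b$. Build a good sequence $\tau$ by appending $j_t$ unless $y_{j_t}$ is bad for the current sequence.

Fix $i\in I$. Put $\xi_t=W(x_i,y_{j_t})$ if $j_t$ was appended, and $\xi_t=0$ otherwise. By property 1, the conditional mean of $\xi_t$ given the past is at least $\varepsilon/2-2L/K=\varepsilon/4$. By the Azuma–Hoeffding inequality, $\sum_t\xi_t\ge\varepsilon L/8$ with probability at least $1-e^{-\varepsilon^2L/128}\ge1/2$. In that event, since $\ln(1+u)\ge u-u^2$ for $|u|\le1/2$,
$$\sum_t\ln(1+\theta\xi_t)\ge\theta\varepsilon L/8-\theta^2L=\theta^2L\ge3\ln N.$$
Therefore $g_\tau(x_i)\ge N^3$, whether or not the product was frozen earlier.

Taking expectations in property 2 gives $|I|/2\le L$. The bilinear sum is thus at most $\varepsilon/2+2L/K\le\varepsilon$. ∎

*Proof of Theorem 6.* The average $N^{-2}\sum_{i,j} A_{ij}W(x_i,y_j)$ has mean at least $\delta$ and variance at most $2/N$. So it is at least $3\delta/4$ with probability $1-o(1)$. Apply Lemma 8 with $\varepsilon=\delta/4$, so that $K=O(\delta^{-3}\log N)$. The decomposition of Lemma 7 gives
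$$\tfrac34\delta N^2\le\tfrac14\delta N^2+\operatorname{mass}(E).$$
Since $KN=o(\delta N^2)$, both bounds follow. ∎

## 3. Proof of Theorem 1(a)

We use two standard facts.

*Lindsey's lemma.* If $x,y\in\mathbb F_2^k$ are independent, with largest point probabilities $\lambda,\lambda'$, then $|\mathbb E(-1)^{\langle x,y\rangle}|\le\sqrt{2^k\lambda\lambda'}$.

*Bucketing.* An $N\times N$ Boolean matrix with at most $m$ distinct rows and at most $m$ distinct columns has a depth-three SUM circuit of size at most $2N+m^2$. Add the inputs with equal columns, apply the small matrix, and copy the results to the outputs.

Let $b=\lfloor\frac12\log_2N\rfloor$ and $\mathcal X=\mathcal Y=(\mathbb F_2^b)^{30}$. Let $z_t\in\{0,1\}$ be the inner product of the $t$-th blocks of $x$ and $y$. Define
$$F=z_1\vee\dots\vee z_{30},\qquad W=-(-1)^{z_1+\dots+z_{30}}.$$
Every $N$-sample of $F$ is an OR of 30 matrices, each of which has a circuit of size at most $3N$ by bucketing. Sharing inputs and outputs gives $\mathrm{OR}(A)\le90N$.

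By Lindsey's lemma, $|\mathbb E[W\mathbf 1_R]|\le2^{-15b}\le N^{-7}$ for every rectangle $R$, once $N$ is large. Moreover,
$$\mathbb E[FW]=\mathbb E[W]+\Pr[z=0]\ge2^{-30}-N^{-7}.$$
So $W$ is an $(N,2^{-31})$-witness, and Theorem 6 applies. ∎

One motivation in [F+] was to understand zeta transforms of partial orders, that is, the maps $f\mapsto\big(\sum_{u\le v}f(u)\big)_v$. These always have OR circuits of size linear in the number of elements and covering pairs.

**Corollary 9.** There are partial orders with $O(N)$ elements, $O(N)$ covering pairs and no chain of five elements whose zeta transforms need MON circuits of size $\Omega(N^2/\log^2N)$.

*Proof.* Order the nodes of the above depth-three OR circuit by reachability. The zeta matrix contains $A$ as a submatrix. ∎

## 4. Explicit matrices: proof of Theorem 1(b)

We use the following theorem of Kalev and Ta-Shma [KT]. Let $q$ be prime and $15\le r\le n\le q$. For a polynomial $f$ over $\mathbb F_q$ of degree less than $n$, put $f_t=(f(t),f'(t),\dots,f^{(r-1)}(t))$. Then every set $I$ of $M$ such polynomials satisfies
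$$\sum_{t\in\mathbb F_q}|\{f_t:f\in I\}|\ge M\Big(q-\frac{n(r+1)}2(qM)^{1/(r+1)}\Big).\tag{1}$$

### The matrix

Let $h\to\infty$, and let $q$ be the least prime exceeding $h^{20}$. Put $r=2h$, $n=2h^2$, $Q=q^h$ and $N=q^n$. View $f_t$ as a point of $\mathbb F_Q^2$. By Hermite interpolation, for any $h$ distinct values of $t$, the map from $f$ to the corresponding tuple of points $f_t$ is a bijection.

Let $G$ be the bipartite graph joining $u,v\in\mathbb F_Q^2$ when $u_2+v_2=u_1v_1$. It is $Q$-regular. Two distinct vertices on one side have exactly one common neighbour if their first coordinates differ, and none otherwise. Thus its second singular value is $\sqrt Q$, and the number of edges between sets $U$ and $V$ satisfies
$$e(U,V)\ge|U||V|/Q-\sqrt{Q|U||V|}.\tag{2}$$
Suppose $u,v$ are independent, with all point probabilities at most $\lambda$. Cauchy–Schwarz, with an independent copy $v'$ of $v$, gives
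$$\Pr[u\sim v]^2\le\Pr[u\sim v,\ u\sim v']\le2\lambda.\tag{3}$$

Index rows and columns by the $N$ polynomials. Define
$$z_t(f,g)=\mathbf 1[f_t\sim g_t],\qquad w=\sum_{t\in\mathbb F_q}z_t,\qquad A=\mathbf 1[w\ge1],\qquad\kappa=q/Q.$$
Entries are computable in time $\operatorname{poly}(q)=\operatorname{polylog}N$. Bucketing gives $\mathrm{OR}(A)\le q(2N+Q^4)=O(N\log^{10}N)$.

Over all one-entries, the average of $w-1$ is at most about $\kappa/2$. We show that on every large all-one rectangle it is about twice that, or more.

**Lemma 10.** On every all-one rectangle $I\times J$ of $A$ with $|I|,|J|\ge K:=q^{5h}$, the average of $w-1$ is at least $(1-o(1))\kappa$.

*Proof.* Put $M=\lfloor Q^{1.6}\rfloor$. Call a rectangle *simple* if both sides have size at least $M$ and some $z_{t_0}$ is identically 1 on it.

*Step 1: the conclusion holds for simple rectangles.* By averaging over subrectangles, assume both sides have size exactly $M$. For large $h$, the subtracted term in (1) is at most $3h^3q^{0.82}=o(q)$. So for all but $o(q)$ values of $t$, both sides have $(1-o(1))M$ distinct images under $f\mapsto f_t$. For these $t$, inequality (2) and $M\gg Q^{3/2}$ show that $z_t$ has average at least $(1-o(1))/Q$. Sum over $t\ne t_0$.

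Since $w-1\ge0$ on $I\times J$, it remains to cover a $1-o(1)$ fraction of $I\times J$ by disjoint simple rectangles.

*Step 2: spread pieces.* We use a density-restoring partition, as in lifting theorems. Call a set of polynomials *spread* if, for each $t$, the map $f\mapsto f_t$ is either constant on the set or takes each value on at most a $q^{-3}$ fraction of it.

Every nonempty set has a spread subset of relative size at least $q^{-3h}$. To find one, repeatedly restrict to a value that violates the condition. Each step makes a new coordinate constant, and $h$ constant coordinates leave a singleton.

Remove spread subsets from $I$ in this way until at most $|I|/q$ elements remain. Do the same for $J$. Each piece has size at least $q^{2h-1}$, and hence has fewer than $h$ constant coordinates.

*Step 3: splitting a pair of pieces.* Let $I',J'$ be pieces, with sets of constant coordinates $S,T$ respectively. On $I'\times J'$, the bit $z_t$ depends only on the row when $t\in T$. Partition $I'$ according to the first $t\in T$ with $z_t=1$, and let $I_0$ be the class with no such $t$. Partition $J'$ in the same way using $S$, and define $J_0$ likewise.

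Each side has at most $h$ classes. Classes smaller than $M$ therefore occupy a fraction at most $hM/q^{2h-1}=o(1)$ of their piece. Every product of two remaining classes is simple, except possibly $I_0\times J_0$.

At each entry of $I_0\times J_0$ we have $A=1$, so $z_t=1$ for some $t\notin S\cup T$. By (3), such entries occupy at most a fraction $q\sqrt{2q^{-3}}=o(1)$ of $I'\times J'$. ∎

To finish the proof of Theorem 1(b), put $W=A\cdot(\frac34\kappa-(w-1))$, so that $W\le\kappa$. The $z_t$ are pairwise independent with mean $1/Q$. Hence $\mathbb Ew=\kappa$ and $\mathbb E\binom w2\le\kappa^2/2$. Using $A\ge w-\binom w2$ and $A(w-1)\le\binom w2$, we get
$$\mathbb EW\ge\tfrac34\kappa(\kappa-\kappa^2/2)-\kappa^2/2\ge\kappa^2/8.$$

Apply Lemma 7 to a SUM circuit of size $s$. Its flat terms are all-one rectangles with both sides at least $K$. By Lemma 10, $W$ has nonpositive sum on each of them. Therefore
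$$\kappa^2N^2/8\le\kappa(K^2s+KN),$$
which gives $s\ge N^2q^{-12h}$ for large $h$. Finally, $h\log q=O(\sqrt{\log N\log\log N})$. ∎

## 5. Sparse set families: proof of Theorem 2

Let $\mu_w$ be the uniform distribution on pairs of $p$-subsets of $[d]$ with intersection size $w$. The first inequality below is a form of Razborov's corruption lemma [Ra]. The second follows the approach of Klauck [Kl], who compared several intersection sizes. We prove both.

**Lemma 11.** Let $p\ge4$, $d\ge3p$ and $\zeta=2e^{-p/2000}$. For every rectangle $R=\mathcal S\times\mathcal T$, the numbers $\phi_w=\mu_w(R)$ satisfy
$$\tfrac34\phi_0\le\phi_1+2\zeta,\qquad\tfrac32\phi_1\le\phi_0+\phi_2+4\zeta.$$

*Proof.* Choose $3p$ distinct elements $\alpha_t,\beta_t,\gamma_t$ of $[d]$, for $t\in[p]$, uniformly at random. For $u,v\subseteq[p]$, put
$$X(u)=\{\gamma_t:t\in u\}\cup\{\alpha_t:t\notin u\},\qquad Y(v)=\{\gamma_t:t\in v\}\cup\{\beta_t:t\notin v\}.$$
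For fixed $u,v$, the pair $(X(u),Y(v))$ has distribution $\mu_{|u\cap v|}$.

Fix disjoint sets $P,Q\subseteq\{3,\dots,p\}$, each of size $\lfloor p/2\rfloor-1$. For $u,v\subseteq\{1,2\}$, define
$$a_u=\Pr_{u'\subseteq P}[X(u\cup u')\in\mathcal S],\qquad b_v=\Pr_{v'\subseteq Q}[Y(v\cup v')\in\mathcal T].$$
These are functions of the random triples, and $\mathbb E[a_ub_v]=\phi_{|u\cap v|}$. We claim that for $i\in\{1,2\}\setminus u$,
$$\mathbb E\big[|a_{u\cup\{i\}}-a_u|\,b_u\big]\le\phi_{|u|}/8+\zeta.\tag{4}$$

To prove this, put $P'=P\cup\{i\}$ and $U=\{u'\subseteq P':X(u\cup u')\in\mathcal S\}$. The density of $U$ is $\rho=(a_u+a_{u\cup\{i\}})/2$, so $\mathbb E[\rho b_u]=\phi_{|u|}$. For $t\in P'$, let $\sigma_t$ be the mean of $(-1)^{\mathbf 1[t\in u']}$ over $U$, taking $\sigma_t=0$ if $U$ is empty. Then $|a_{u\cup\{i\}}-a_u|=2\rho|\sigma_i|$.

Permuting the triples indexed by $P'$ preserves their distribution, fixes $\rho$ and $b_u$, and permutes the $\sigma_t$. The left side of (4) therefore equals $\mathbb E[2\rho b_u\operatorname{avg}_t|\sigma_t|]$.

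Subadditivity of entropy and Pinsker's inequality give $\sum_t\sigma_t^2\le2\ln(1/\rho)$. If $\rho\ge e^{-p/2000}$, it follows that $\operatorname{avg}_t|\sigma_t|\le1/16$. Otherwise the quantity inside the expectation is at most $\zeta$. This proves (4). The same bound holds with $a$ and $b$ exchanged.

Put $e_{u,i}=|a_{u\cup\{i\}}-a_u|b_u+a_u|b_{u\cup\{i\}}-b_u|$. All the numbers $a_u,b_v$ are nonnegative, so
$$a_ub_u\le a_{u\cup\{i\}}b_{u\cup\{i\}}+e_{u,i},\qquad\text{and}\qquad\mathbb Ee_{u,i}\le\phi_{|u|}/4+2\zeta.$$
Taking $u=\emptyset$ gives the first inequality. For the second, omit set braces in subscripts and note that
$$\max(a_1b_1,a_2b_2)\le a_{12}b_{12}+e_{1,2}+e_{2,1},$$
$$\min(a_1b_1,a_2b_2)\le\sqrt{a_1b_2\cdot a_2b_1}\le\tfrac12(a_1b_2+a_2b_1).$$
Adding and taking expectations gives $2\phi_1\le\phi_2+\phi_0+\phi_1/2+4\zeta$. ∎

*Lower bounds in Theorem 2.* Take $d=p^2$, and choose $C$ so that $4\zeta\le N^{-7}$. Let $P_w=\binom pw\binom{d-p}{p-w}/\binom dp$ be the probability of intersection size $w$. As $p\to\infty$ we have $P_w\to e^{-1}/w!$, so $P_0,P_1,P_2\ge1/6$ for large $p$.

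Define $W(X,Y)=c_w/(9P_w)$ when $|X\cap Y|=w\le2$, and $W=0$ otherwise. Then $\mathbb E[W\mathbf 1_R]=\frac19\sum_wc_w\phi_w$. By Lemma 11:

* $(c_0,c_1,c_2)=(-1,\frac32,-1)$ gives an $(N,\frac1{18})$-witness for intersection;
* $(c_0,c_1,c_2)=(\frac34,-1,0)$ gives an $(N,\frac1{12})$-witness for disjointness.

Now apply Theorem 6.

*Upper bounds in Theorem 2.* One middle node for each ground element gives $\mathrm{OR}_2(A)\le2pN$.

Let $k$ be least with $k!\ge N^3$, so that $k=o(p)$. Since $\Pr[|X\cap Y|\ge k]\le\binom pkp^{-k}\le1/k!$, with probability $1-o(1)$ all $N^2$ intersections have size less than $k$. In that case
$$\bar A_{ij}=\sum_{S\subseteq X_i\cap Y_j,\ |S|<k}(-1)^{|S|}.$$
One middle node for each $S$ gives a SUB circuit with at most $2N\binom p{\le k}=N^{1+o(1)}$ wires. For $A$, omit $S=\emptyset$ and change signs. ∎

## 6. Depth two: proof of Theorem 3

The lower bound follows from Theorem 2. For the upper bound, put $s=\mathrm{OR}_2(A)$ and $\ell=\log_2N$. It suffices to partition the ones of $A$ into rectangles of total cost $O(sN/\ell^2)$, where $I\times J$ costs $|I|+|J|$.

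The matrix has at most $s^2$ ones, so single entries suffice if $s<N/\ell^2$. Assume $s\ge N/\ell^2$. We can then afford any additional cost of $O(N^2/\ell^4)$.

After subdividing direct wires, we have sets $X_i,Y_j$ of middle nodes, of total size at most $2s$, such that $A_{ij}=1$ if and only if $X_i\cap Y_j\neq\emptyset$. Put $k=\ell/20$.

*Large sets.* Only $O(s/\ell)$ rows have $|X_i|>k$. Handle them by Lupanov's method: split the columns into groups of $\lceil\ell/4\rceil$, and use one rectangle for each row pattern in each group. This costs $O(sN/\ell^2+N^{5/4})$. Remove these rows, and then treat the large columns in the same way.

*Rare elements.* Delete every element that lies in at most $N/\ell^5$ of the remaining $X_i$. At most $Nk\cdot N/\ell^5\le N^2/\ell^4$ pairs cease to intersect, and we cover them singly. At most $\ell^6$ elements remain.

*A protocol for the rest.* We adapt the disjointness protocol of Håstad and Wigderson [HW] so that it certifies intersection. Alice holds $X_i$, Bob holds $Y_j$, and they share random coins. Put $t=\lceil\sqrt\ell\rceil$. They maintain sets of size at most $\kappa$ that have the original intersection, starting with $\kappa=k$. While $\kappa>t$, they do the following.

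1. Alice sends $t$ independent uniform elements of her set, or rejects if it is empty. Bob accepts if one of them lies in his set.
2. Each player has a fresh public list of $t2^{\lceil\kappa\rceil}$ uniform subsets of the universe, and names the first one containing their own set. Each then intersects their set with the subset named by the other.
3. They reject if a list has no suitable subset, or if a new set is larger than $3\kappa/4$. Otherwise they replace $\kappa$ by $3\kappa/4$.

Once $\kappa\le t$, Alice sends her whole set and Bob announces the answer.

A disjoint pair is never accepted. Consider a round on an intersecting pair. If the intersection has size at least $\kappa/8$, step 1 accepts except with probability $(7/8)^t$. Otherwise, each element outside the intersection survives step 2 independently with probability $1/2$. By Hoeffding's inequality, the round then rejects with probability at most $2e^{-t}+2e^{-\kappa/32}$.

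There are $O(\log\ell)$ rounds, so the failure probability is at most $\ell^{-4}$ for large $N$. A round uses $2\kappa+O(t\log\ell)$ bits. The total is at most $8k+o(\ell)\le\ell/2$.

Fix coins for which at most $N^2/\ell^4$ intersecting pairs fail, and cover those pairs singly. The accepting transcripts partition the other intersecting pairs into at most $\sqrt N$ rectangles, of total cost at most $2N^{3/2}$. ∎

## 7. A lifting theorem and the proof of Theorem 4

For $f:\{0,1\}^r\to\{0,1\}$, let $\deg^+(f)$ be the least $D$ such that $f$ is a nonnegative combination of conjunctions of at most $D$ literals.

**Theorem 12.** Fix $f$ and an integer $k\ge1$ with $\deg^+(f)>56k$. Let $b=\lfloor(\log_2N)/k\rfloor$. For $x,y\in(\mathbb F_2^b)^r$, let $z(x,y)\in\{0,1\}^r$ list the blockwise inner products. With probability $1-o(1)$, an $N$-sample $A$ of $F=f\circ z$ has $\mathrm{MON}(A)=\Omega(N^2/\log^2N)$.

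The rectangle estimate in the proof is a one-sided form of the junta theorem of Göös, Lovett, Meka, Watson and Zuckerman [G+]. We give a short direct argument.

*Proof.* Put $D=56k$, $m=2^b$ and $\Lambda=m^{1/8}$. By Farkas' lemma, some function on $\{0,1\}^r$ has positive inner product with $f$ and nonpositive average on every subcube of codimension at most $D$. Subtract a small constant and rescale. This gives $\psi:\{0,1\}^r\to[-1,1]$ and a constant $\delta>0$ such that $\mathbb E[f\psi]\ge2\delta$, and $\psi$ has average at most $-\delta$ on each such subcube.

Let $W=\psi\circ z$. The distribution of $z$ tends to uniform as $N\to\infty$, so $\mathbb E[FW]\ge\delta$ for large $N$. Also $\Lambda^{-(D+1)}\le N^{-7}$ for large $N$. By Theorem 6, it suffices to prove $\mathbb E[W\mathbf 1_R]\le\Lambda^{-(D+1)}$ for every rectangle $R$.

A *restriction* $\pi$ fixes both $x$ and $y$ on some set of $|\pi|$ blocks. For a nonempty rectangle $R$ on the remaining blocks, let $\mu$ be its density, and define
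$$v=\mathbb E[W\mathbf 1_R\mid\pi],\qquad\Phi(\pi,R)=\frac{v}{\sqrt\mu\,\Lambda^{|\pi|}}.$$
Since $v\le\mu\le1$, we have $\Phi\le\Lambda^{-|\pi|}$. Suppose the desired bound fails, and choose $(\pi,R)$ maximizing $\Phi$. Then $\Phi>\Lambda^{-(D+1)}$, so $v>0$ and $|\pi|\le D$.

Let $T$ be a nonempty set of free blocks. Suppose $x_T=\alpha$ on a fraction $\lambda>0$ of the rows of $R$. By maximality, the other rows contribute at most $\sqrt{1-\lambda}\,v$ to $v$. So the rows with $x_T=\alpha$ contribute at least $\lambda v/2$.

Extend $\pi$ by $x_T=\alpha$ and $y_T=\beta$, with $\beta$ uniform. Let $v_\beta,\mu_\beta$ be the parameters of the corresponding section of $R$. With $\tau=\lambda m^{|T|}$, we have
$$\mathbb E_\beta v_\beta\ge\tau v/2,\qquad\mathbb E_\beta\mu_\beta=\tau\mu,\qquad v_\beta\le\Lambda^{|T|}v\sqrt{\mu_\beta/\mu}.$$
The last inequality is maximality again, and is trivial for empty sections. Jensen's inequality now gives $\tau/2\le\Lambda^{|T|}\sqrt\tau$. Hence $\lambda\le4m^{-3|T|/4}$. The same argument applies to columns.

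By Lindsey's lemma, every nonempty parity of the free bits of $z$ has bias at most $4m^{-1/4}$ on $R$. Since $r$ is fixed, $z$ is within $o(1)$ in total variation of the uniform distribution on a subcube of codimension $|\pi|\le D$. Thus $v/\mu\le-\delta+o(1)<0$, a contradiction. ∎

*Proof of Theorem 4.* A DNF is *unambiguous* if no input satisfies two of its terms. Göös [G] constructed, for arbitrarily large $w$, functions $g$ that have an unambiguous DNF of width $w$, while every DNF for $\neg g$ has width $\Omega(w^{1.12})$.

Fix such a $g$ for which the latter width exceeds $112w$, and put $k=2w$. The conjunctions with positive coefficients in a nonnegative representation of $\neg g$ form a DNF for it. So $\deg^+(\neg g)>56k$.

Let $A$ be an $N$-sample of $g\circ z$. Theorem 12 gives the lower bound for $\bar A$. On the other hand, $A$ is a sum of constantly many matrices, one for each term of the unambiguous DNF. Each has at most $2^{bw}\le\sqrt N$ distinct rows and columns. Bucketing gives $\mathrm{SUM}(A)=O(N)$. ∎

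## 8. Complete set families: proof of Theorem 5

Reversing all wires transposes the matrix, so assume $q\le p$. We prove the bound $O((q^3+pq)\binom n{\le p})$. Write sets as increasing tuples.

The building block is a truncated form of Yates's algorithm, which is described in [KKK].

**Lemma 13.** Let $0\le t'\le t$ and $t\ge1$. Consider the matrix with inputs $X\in\binom{[m]}t$ and outputs $Y\in\binom{[m]}{t'}$ whose entry is 1 exactly when $X\cap Y=\emptyset$ and $x_j<y_j$ for all $j\le t'$. It has a SUM circuit of size $O(t\binom m{\le t})$.

*Proof.* Keep an array $H[Z]$ indexed by the sets $Z\subseteq[m]$ with $|Z|\le t$. Initialize it with the inputs on $t$-sets and with empty sums elsewhere. For $i=1,\dots,m$, and for every $Z\not\ni i$ with $|Z|<t$, perform
$$\big(H[Z],\ H[Z\cup\{i\}]\big)\leftarrow\big(H[Z]+H[Z\cup\{i\}],\ H[Z]\big).$$
Counting the pairs $(Z\cup\{i\},i)$ shows that there are at most $t\binom m{\le t}$ additions.

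Along a path, step $i$ changes the membership of $i$ by $0\to0$, $1\to0$ or $0\to1$, and the set must always have size at most $t$. So there is at most one path from $X$ to $Y$. It exists exactly when $X\cap Y=\emptyset$ and $|Y\cap[i]|+|X\setminus[i]|\le t$ for all $i$. The latter condition says $|Y\cap[i]|\le|X\cap[i]|$ for all $i$. For disjoint sets, this is equivalent to $x_j<y_j$ for all $j\le t'$. ∎

*Runs.* Extend each $q$-set $Y$ by $y_j=\infty$ for $q<j\le p$. Suppose $x_j\ne y_j$ for all $j$. Label $j$ by R if $x_j<y_j$, and by L otherwise. Split $[p]$ into maximal runs of equal labels. If a run ends at $b<p$, then $b\le q$, and either
$$y_b<x_b<x_{b+1}<y_{b+1}\qquad\text{or}\qquad x_b<y_b<y_{b+1}<x_{b+1}.$$
This has two consequences.

(i) The tuple $(y_1,\dots,y_b,x_{b+1},\dots,x_p)$ is increasing.

(ii) Different runs occupy disjoint intervals of $[n]$. So $X$ and $Y$ are disjoint if and only if they are disjoint within each run.

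*One run.* Let $a\le b$ and $a\le q+1$, with $b\le q$ or $b=p$. Define a Boolean matrix $R_{ab}$ whose inputs are $p$-sets $Z$. Its outputs $Z'$ are $p$-sets if $b<p$, and extended $q$-sets if $b=p$. Its entry is 1 exactly when
$$z'_j=z_j\ \ (j\notin[a,b]),\qquad z_j<z'_j\ \ (j\in[a,b]),\qquad\{z_a,\dots,z_b\}\cap\{z'_a,\dots,z'_b\}=\emptyset.$$
For $b\le q$, put $L_{ab}=R_{ab}^{\mathsf T}$.

Fix the set $U$ of the first $a-1$ elements and the set $V$ of the last $p-b$ elements. The corresponding block of $R_{ab}$ is a matrix from Lemma 13, on the interval between $U$ and $V$, with $t=b-a+1$. As $S$ ranges over subsets of this interval of size at most $t$, the map $(U,S,V)\mapsto U\cup S\cup V$ is injective. Summing over the blocks shows that $R_{ab}$ and $L_{ab}$ have SUM circuits of size $O((b-a+1)\binom n{\le p})$.

*All runs.* Given the input vector $f$, put $f_0^R=f_0^L=f$. For increasing $b\in[q]\cup\{p\}$, compute
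$$f_b^R=\sum_aR_{ab}f_{a-1}^L,\qquad f_b^L=\sum_aL_{ab}f_{a-1}^R,$$
where each sum is over the matrices that are defined. Output $f_p^R+f_p^L$.

A path from $X$ to $Y$ partitions $[p]$ into consecutive intervals with alternating labels, and replaces $x_j$ by $y_j$ one interval at a time. The intervals must be the maximal runs of $(X,Y)$, and the intermediate sets must be those in (i). So there is at most one path. By (i) and (ii), it exists exactly when $X\cap Y=\emptyset$.

There are $O(q^2)$ matrices with $b\le q$, each costing $O(q\binom n{\le p})$. There are at most $q+1$ others, each costing $O(p\binom n{\le p})$. The vector additions fit within the same bounds. ∎

The circuit can be generated in time $n^{O(1)}$ per wire. For even $k$, the reductions in [KKK, §3] therefore count heaviest $k$-paths, and compute $k\times n$ permanents over noncommutative semirings, with $\binom n{\le k/2}n^{O(1)}$ operations. The bound in [KKK] was $n^{k/2+O(1)}$.

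## 9. What remains open

In unbounded depth, the largest SUM/OR gap lies between $\Omega(N/\log^2N)$ and $O(N/\log N)$. Find et al. also conjectured a gap of $N^{1-o(1)}$ for XOR over OR circuits; our lower bounds use positivity and do not address that case. Finally, we do not know whether the factor $\min(p,q)^2$ in Theorem 5 can be removed entirely, as asked in the appendix of [KKK].
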